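# A Poisson lower bound for level correlations in the XXZ Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy levels of the nearest-neighbour spin-½ XXZ ring with anisotropy $\Delta>1$, in a sector of fixed momentum and non-zero magnetisation density. We prove that their pair correlation on the scale of the mean spacing, averaged over the magnetic flux, is at least Poissonian in the thermodynamic limit. Hence the two-point function shows no level repulsion, and the number variance grows at least linearly. The constant is sharp in the following sense: once a vanishing fraction of levels is removed, the pairs with distinct slopes are exactly Poissonian. The proof rests on the fusion relations of the transfer matrices and does not assume the string hypothesis.

## 1 Introduction

Level statistics are the most common test of quantum integrability. The levels of a chaotic system are expected to repel and to form a rigid sequence, as the eigenvalues of a random matrix do. According to Berry and Tabor [1], the levels of a generic integrable system should instead resemble a Poisson process.

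The standard many-body example is the Heisenberg chain. For a ring of $L$ sites with flux $\phi$ per bond its Hamiltonian reads

$$
H(\phi)=\sum_{j=1}^L\Big(e^{i\phi}\sigma_j^+\sigma_{j+1}^-+e^{-i\phi}\sigma_j^-\sigma_{j+1}^++\frac{\Delta}{2}\,\sigma^z_j\sigma^z_{j+1}\Big).\tag{1.1}
$$

Poisson statistics have been seen numerically in this model since the early 1990s [2,3,4]. We are not aware of a published proof, at positive density of down spins, even of the weaker statement that its two-point statistics differ from those of random matrices. The difficulty is that the mean spacing is exponentially small in $L$, far below the accuracy of the thermodynamic Bethe ansatz.

Rigorous results mostly concern few degrees of freedom. Poissonian pair correlation is known for families of flat tori [5,6,7], and Lutsko recently obtained it for the three-particle Sutherland model [8]. For spin chains the global density of states is known to be Gaussian [9]. The link between conservation laws, level crossings and statistics was studied in [10,11,12]. Integrability alone does not settle the matter: Pozsgay has found Wigner–Dyson correlations in selected sectors of an integrable nearest-neighbour chain [13].

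In this article we prove the lower-bound half of the Berry–Tabor prediction for the flux-averaged pair correlation of (1.1), with the exact Poisson constant. We do not prove the matching upper bound for all pairs. The main step is to show that the slope of a typical level, as a function of $\phi$, is a linear function of slowly varying conserved charges. Levels then cross without changing their slopes, and the crossings can be counted.

Several ingredients come from earlier work. We use the fusion hierarchy [14,15], the quasilocal charges and inversion relation of [16], and the relation between charges and holes found in [17]. Equation (4.7) below is a finite-size form of the equation for flux insertion in the thermodynamic Bethe ansatz [18,19]. The non-degeneracy of the slopes follows from the Mazur bound of [20]. We derive the required finite-size estimates here, and do not use recent work on the string hypothesis [21].

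The text is laid out as follows. Section 2 recalls the transfer matrices and states the results. In Section 3 we estimate traces over a symmetry sector. Section 4 locates the zeros of the transfer matrix eigenvalues and determines the slopes of the levels. In Section 5 we deduce the level correlations, and Section 6 lists what remains open. Two appendices contain auxiliary estimates.

## 2 The XXZ ring

In this section we collect the standard facts that we need and formulate our results. Throughout, $\Delta=\cosh\eta$ with $\eta>0$. A prime denotes $\partial_u$ and a dot denotes $\partial_\phi$.

### 2.1 Transfer matrices

The auxiliary space of spin $k/2$ has a basis $|n\rangle$ with $n=-k/2,\dots,k/2$. On it we set

$$
S^z|n\rangle=n|n\rangle,\qquad S^+|n\rangle=\sqrt{[k/2-n][k/2+n+1]}\,|n+1\rangle,\qquad S^-=(S^+)^\dagger,
$$

where $[x]=\sinh x\eta/\sinh\eta$. The Lax operators and transfer matrices are

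$$
\mathcal L_k(u)=e^{i\phi S^z}\big[\sin(u+i\eta S^z\sigma^z)+i\sinh\eta\,(S^-\sigma^++S^+\sigma^-)\big],\qquad T_k(u)=\operatorname{tr}_0\mathcal L_k^{[1]}(u)\cdots\mathcal L_k^{[L]}(u).\tag{2.1}
$$

In particular $T_0=\sin^Lu$. A gauge transformation independent of $k$ turns the factors $e^{i\phi S^z}$ into the usual twist.

At fixed $\phi$ the $T_k(u)$ commute with each other, with the translation $\mathcal S$ and with the number $\hat M$ of down spins. They satisfy $T_k(u)^\dagger=T_k(\bar u)$ and the fusion relation [14,15,17]

$$
T_k(u+\tfrac{i\eta}2)\,T_k(u-\tfrac{i\eta}2)=N_k(u)^L\big(1+Y_k(u)\big),\qquad Y_k=\frac{T_{k-1}T_{k+1}}{N_k^L}.\tag{2.2}
$$

Here $N_k(u)=\frac12(\cosh(k+1)\eta-\cos2u)$ and $Y_0=0$.

For real $u$ the operator $\mathcal U_k(u)=N_k(u)^{-1/2}\mathcal L_k(u+i\eta/2)$ is unitary. Indeed, apart from the factor $e^{i\phi S^z}$, it acts on each pair $|n,\uparrow\rangle$, $|n+1,\downarrow\rangle$ by the block

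$$
\frac1{\sqrt{N_k}}\begin{pmatrix}\alpha&i\sqrt{N_k-|\alpha|^2}\\ i\sqrt{N_k-|\alpha|^2}&\bar\alpha\end{pmatrix}\in SU(2),\qquad \alpha=\sin\big(u+i\eta(n+\tfrac12)\big).\tag{2.3}
$$

On the two remaining states it acts by the phase $N_k^{-1/2}\sin(u+i\eta(k+1)/2)$. We put

$$
\tau_k(u)=N_k^{-L/2}\,T_k(u+\tfrac{i\eta}2),\qquad \tau^*_k(u)=N_k^{-L/2}\,T_k(u-\tfrac{i\eta}2),\qquad\text{so that}\quad \tau_k^*\tau_k=1+Y_k.\tag{2.4}
$$

By unitarity, for real $u$ and $\phi$ the derivatives of $\tau_k$ of total order $r$ have norm at most $C_r(k+1)^{r+1}L^r$. Since $\mathcal L_1(i\eta/2)$ is a multiple of $e^{i\phi S^z}$ times the permutation, we have

$$
\tau_1(0)=i^L\,\mathcal S\,e^{i\phi(L/2-\hat M)},\qquad i\sinh\eta\;\tau_1(0)^{-1}\tau_1'(0)=H+\tfrac12\Delta L .\tag{2.5}
$$

Let $H_j$ be the $j$-th term of (1.1), and put $J_j=\dot H_j$ and $J=\dot H$. The next logarithmic derivative gives the conserved energy current [20]

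$$
Q=i\sum_j[H_j,H_{j+1}]=\Delta\sum_jJ_j(\sigma^z_{j-1}+\sigma^z_{j+2})+\text{next-nearest-neighbour hopping}.\tag{2.6}
$$

### 2.2 Level statistics

For each $L$ we fix a sector with $M$ down spins and an arbitrary momentum. We assume that $\rho=M/L$ converges to a number in $(0,\frac12)$, and we write $m=1-2\rho=\tanh h$. The cases $\rho>\frac12$ and $\Delta<-1$ follow by spin reversal and by $H_\Delta(\phi)=-H_{-\Delta}(\phi+\pi)$.

Let $D$ be the dimension of the sector and $\langle\cdot\rangle$ its normalised trace. By Rellich's theorem [22], the commuting family has an orthonormal eigenbasis of the sector that is analytic in $\phi$. We call its elements *branches*. An operator and its eigenvalue on a branch are denoted by the same symbol.

The energies $E_i(\phi)$ are unfolded with the standard normal distribution function $\mathcal N$:

$$
s_i=\mathcal N(x_i),\qquad x_i=\frac{E_i-\frac12\Delta m^2L}{\sigma},\qquad \sigma^2=\Big(\frac{1-m^2}2+\frac{\Delta^2(1-m^2)^2}4\Big)L .\tag{2.7}
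$$

We will see that the $s_i$ become uniformly distributed in $(0,1)$, so their mean spacing is $1/D$. For an interval $I\subset[0,2\pi]$ of positive length the pair correlation is

$$
R_L(f)=\frac1{|I|}\int_I\frac1D\sum_{i\ne j}f\big(D(s_i-s_j)\big)\,d\phi .\tag{2.8}
$$

Our main result is that, for every $I$ and every continuous $f\ge0$ of compact support,

$$
\boxed{\ \liminf_{L\to\infty}R_L(f)\ \ge\ \int_{\mathbb R} f\ }\tag{2.9}
$$

The right-hand side is the Poisson value. More precisely, there are sets $\mathcal G_L$ of $(1-o(1))D$ branches and numbers $\delta_L\to0$ such that, for all these $f$,

$$
\lim_{L\to\infty}\frac1{|I|}\int_I\frac1D\sum_{\substack{i,j\in\mathcal G_L\\ |\dot s_i-\dot s_j|\ge\delta_L}}f\big(D(s_i-s_j)\big)\,d\phi=\int_{\mathbb R} f .\tag{2.10}
$$

Finally, let $\Sigma_L^2(\ell)$ be the variance of the number of points $Ds_i$ in an arc of length $\ell$ of the circle $\mathbb R/D\mathbb Z$. The position of the arc and $\phi\in I$ are chosen uniformly. Then

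$$
\liminf_{L\to\infty}\Sigma_L^2(\ell)\ge\ell\qquad\text{for every }\ell>0 .\tag{2.11}
$$

In the Wigner–Dyson ensembles, by contrast, the pair correlation density vanishes at the origin and the number variance grows like $\log\ell$.

Below, $L$ is large and $K=\lceil\log^2L\rceil$. The constants $c,C>0$ may change from line to line. They do not depend on $L$, $k$, $\phi$ or the branch.

## 3 Traces over a symmetry sector

In this section we show that on almost all branches $Y_k$ is exponentially small and the conserved charges fluctuate on the scale $\sqrt L$. We work with the product state $\omega$ in which each spin is down with probability $\rho$, and denote its density matrix by $\hat\omega$. Conditioning $\omega$ on the sector gives $\langle\cdot\rangle$.

### 3.1 The inversion relation

We claim that there is $\theta<1$ such that, for all real $u,\phi$ and all $k\ge1$,

$$
\omega\big(|Y_k(u)|\big)\le k(k+2)\,\theta^L .\tag{3.1}
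$$

If $\rho$ is regarded as a fixed parameter of $\omega$, this holds for every length $L$.

Let $|A|_\omega$ be the Hilbert–Schmidt norm of $\hat\omega^{1/4}A\hat\omega^{1/4}$. Since $T_k$ commutes with $\hat\omega$, we have $\omega(T_k^2)=|T_k|_\omega^2$. Regard $\mathcal L_k$ as a matrix in the auxiliary space. The entries in one column change the spin by different amounts, so they are orthogonal. Therefore the matrix of squared norms of the entries of the monodromy is the $L$-th power of the corresponding one-site matrix.

Put $d_n=\sin^2u+\sinh^2n\eta$ and $\gamma=1/\cosh h<1$. The $n$-th row of the one-site matrix sums to

$$
d_n+\gamma\big(N_k-\tfrac12d_{n+1/2}-\tfrac12d_{n-1/2}\big)\ \le\ r_k:=(1-\gamma)N_{k-1}+\gamma N_k^\flat,\qquad N_k^\flat=N_k-\tfrac{\Delta-1}2 .
$$

Here we used $d_{n+1/2}+d_{n-1/2}\ge2d_n+\Delta-1$ and $d_n\le N_{k-1}$. It follows that $\omega(T_k^2)\le(k+1)^2r_k^L$.

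Now $r_k\le N_k^\flat$, and

$$
N_k^2-N^\flat_{k-1}N^\flat_{k+1}=\tfrac12(\Delta-1)(\Delta+\cos2u)\big(\cosh(k+1)\eta-1\big)>0 .
$$

Moreover, $r_{k-1}r_{k+1}/N_k^2$ tends to $((1-\gamma)e^{-\eta}+\gamma)^2<1$ as $k\to\infty$, uniformly in $u$. The supremum of this ratio over $k$ and $u$ is thus less than one. The Cauchy–Schwarz inequality gives (3.1). Increasing $\theta$ if necessary, we assume $\theta\ge1-\rho$.

### 3.2 Fluctuations of the charges

We introduce

$$
p_k(u)=\frac{\sinh k\eta}{\cosh k\eta-\cos2u},\qquad w_k=\tanh h\,\coth(k+1)h,\qquad \bar a_k=w_k\,p_{k+1}.\tag{3.2}
$$

The centred charges are defined by

$$
X_k(u)=i\partial_\epsilon V_k\big|_{\epsilon=0},\qquad V_k(u,\phi,\epsilon)=e^{iL\bar a_k(u)\epsilon}\,\tau_k^*(u-\tfrac\epsilon2)\,\tau_k(u+\tfrac\epsilon2).\tag{3.3}
$$

They are Hermitian for real arguments and $\pi$-periodic in $u$. By (2.5) and (2.7), $x=\sinh\eta\,X_1(0)/\sigma$.

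We establish two properties. First,

$$
\big\langle(\partial_u^a\partial_\phi^bX_k)^2\big\rangle\le(2k)^CL\qquad\text{for } a\le2,\quad b\le1,\quad k\le K+2 .\tag{3.4}
$$

Second, at fixed $\phi$, any finite family of the $X_k(u)/\sqrt L$ converges in moments to a centred Gaussian vector. The proof is an instance of Nagaev's spectral method.

Fix $r$ and let $U=\prod_{i=1}^rV_{k_i}(u_i,\phi_i,\epsilon_i)$ with $k=\max k_i\le K+2$. In this subsection $\delta$ stands for numbers of the form $(2k)^{-C}$. Note that $(1-\delta)^L$ is smaller than any power of $L$.

The projector on the sector with momentum $q$ is

$$
\Pi=\frac1L\sum_{n \bmod L}e^{-iqn}\,\mathcal S^n\int_{-\pi}^\pi e^{it(\hat M-M)}\frac{dt}{2\pi}.
$$

Consider complex parameters within distance $\delta$ of real $u_i,\phi_i$ and $\epsilon=0$. We show in Appendix A.2 that the terms $n\ne0$ then contribute less than any power of $L$ to $\omega(\Pi U)$.

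For $n=0$ we average site by site and obtain $\omega(e^{it\hat M}U)=\operatorname{tr}\mathbb T^L$. The matrix $\mathbb T$ acts on the product of the $2r$ auxiliary spaces, so its size is at most $(k+1)^{2r}$. For real parameters and $\epsilon=0$ it has two properties.

- All entries of all powers of $\mathbb T$ have modulus at most one. They are expectations of products of entries of unitary monodromies.
- As $j\to\infty$, $\operatorname{tr}\mathbb T^j=\lambda(t)^j+O(\theta^j)$ with $\lambda(t)=1-\rho+\rho e^{it}$. This follows from $V_k=1+Y_k$ and (3.1).

By the second property all eigenvalues of $\mathbb T$ have modulus at most $\theta$, except possibly a simple eigenvalue $\lambda(t)$. We can therefore apply the resolvent bound (A.1) and perturb the parameters by amounts of size $\delta$.

For real $t$ with $|t|\ge\delta$, the spectral radius stays below $1-\delta$. For $|t|\le\delta$ there is a simple eigenvalue $\Lambda$ close to one and analytic in all parameters, while the other eigenvalues have modulus below $1-\delta$. At $\epsilon=0$ we have $\Lambda=\lambda(t)$, also for complex parameters by the identity theorem.

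Next we show that $\partial_{\epsilon_i}\Lambda=0$ at $\epsilon=t=0$. Comparing $\operatorname{tr}\mathbb T^j$ for large $j$, we see from (3.1) that factors with $\epsilon_i=0$ do not affect $\Lambda$. So we may take $r=1$. Then $\mathbb T$ acts on auxiliary matrices by

$$
A\mapsto e^{i\bar a_k\epsilon}\,\omega_1\big(\mathcal U_k(u-\tfrac\epsilon2)^\dagger A\,\mathcal U_k(u+\tfrac\epsilon2)\big),
$$

where $\omega_1$ is the one-site average. At $\epsilon=0$ this map fixes the identity and preserves the state proportional to $e^{2hS^z}$. Hence $\partial_\epsilon\Lambda$ equals $i\bar a_k$ plus the mean of $\mathcal U_k^\dagger\mathcal U_k'$ in the product of this state with $\omega_1$.

This product state is scalar on each block (2.3). The blocks have determinant one and so do not contribute. The two remaining states have total weight $w_k$, and their phase has logarithmic derivative $-ip_{k+1}$. The mean is thus $-i\bar a_k$, as required.

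By Cauchy's estimates we conclude that

$$
\log\Lambda=\log\lambda(t)+O\big(\delta^{-1}|\epsilon|(|\epsilon|+|t|)\big).
$$

Taking $U=1$ gives $\omega(\Pi)\asymp L^{-3/2}$. For $|\epsilon|=O(L^{-1/2})$ we obtain

$$
\langle U\rangle=\frac{\int_{|t|\le\delta}(\Lambda e^{-i\rho t})^L\,dt}{\int_{|t|\le\delta}(\lambda(t)e^{-i\rho t})^L\,dt}+o(1).\tag{3.5}
$$

Since $|\lambda(t)|\le e^{-ct^2}$, this is bounded for $|\epsilon|\le\delta L^{-1/2}$. Cauchy's estimates in all variables, with $r=2$, give (3.4).

For fixed $k_i$ and $\epsilon=\zeta/\sqrt L$, Laplace's method shows that (3.5) converges locally uniformly to the exponential of a quadratic form in $\zeta$. The coefficient of $\zeta_i\zeta_j$ depends only on the factors $i$ and $j$. Differentiating once in each $\zeta_i$ gives Wick's rule, which proves the Gaussian limit.

We also need a few moments of local operators. By Appendix A.2 they may be computed in the uniform ensemble with $M$ down spins, up to exponentially small errors. Using (2.6) and $J_j^2=\frac12(1-\sigma_j^z\sigma_{j+1}^z)$, one finds

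$$
\begin{gathered}
\langle x^2\rangle\to1,\qquad \langle J^2\rangle=O(L),\qquad \langle Q^4\rangle=O(L^2),\\
\langle Q\rangle,\ \langle HQ\rangle=O(e^{-cL}),\qquad \langle JQ\rangle=\Delta m(1-m^2)L+O(1).
\end{gathered}\tag{3.6}
$$

For the fourth moment, note that each term of $Q$ flips two spins. It must therefore overlap another term to contribute.

### 3.3 Regular branches

For $\pi$-periodic functions $f=\sum_n\hat f_ne^{2inu}$ we use the norm

$$
\|f\|=\sum_n(1+|n|)\,|\hat f_n| .
$$

It is submultiplicative and bounded by a multiple of the Sobolev $H^2$ norm. To each branch we assign

$$
\kappa^2=\frac1L\sum_{k=1}^{K+2}(2k)^{-C_1}\int_0^{2\pi}\big(\|X_k\|^2+\|\dot X_k\|^2\big)\,d\phi .
$$

The derivative of an eigenvalue is a diagonal element of the derivative of the operator. Thus (3.4) gives $\langle\kappa^2\rangle\le C$ if $C_1$ is large enough.

Fix a large number $A$. We call a branch *regular* if $\kappa\le A$ and

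$$
|Y_k(u)|\le e^{-cL}\qquad\text{for all real }u,\ \text{all }\phi\in[0,2\pi]\text{ and all }k\le K+2 .\tag{3.7}
$$

Along a branch, $Y_k=|\tau_k|^2-1$ has Lipschitz constant at most $L^2$ in $(u,\phi)$. So if (3.7) fails, the integral of some $|Y_k|$ over $(u,\phi)$ is at least a constant times $L^{-4}e^{-3cL}$. For small $c$, (3.1) and $\omega(\Pi)\asymp L^{-3/2}$ show that this happens only for an exponentially small fraction of branches.

Thus all but a fraction $C/A^2+o(1)$ of the branches are regular. On a regular branch, for all $\phi,\phi'\in[0,2\pi]$,

$$
\|X_k(\phi)\|\le CA(2k)^C\sqrt L,\qquad \|X_k(\phi)-X_k(\phi')\|\le A(2k)^C\sqrt{L|\phi-\phi'|}.\tag{3.8}
$$

## 4 Properties of the branches

In this section we express the slope of a regular branch in terms of the charges $X_k$. We first locate the zeros of the eigenvalues $T_k$ and derive their equations of motion. We then linearise these equations and determine the distribution of the slopes.

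All estimates hold uniformly over regular branches and $\phi\in[0,2\pi]$, with constants that may depend on $A$. We write $f\simeq g$ if $\|f-g\|=O(e^{-cL})$.

### 4.1 Zeros of the transfer matrices

Let $1\le k\le K+1$. For real $u$ the fusion relation gives

$$
|Y_k(u+\tfrac{i\eta}2)|^2=(1+Y_{k-1}(u))(1+Y_{k+1}(u)).
$$

The function $Y_k$ is holomorphic and periodic in the strip $|\operatorname{Im}u|\le\eta/2$. By (3.7) and the three-lines theorem,

$$
|Y_k(u)|\le2\exp\big(-cL(1-2|\operatorname{Im}u|/\eta)\big).\tag{4.1}
$$

If $T_k(\xi)=0$ and $0\le\operatorname{Im}\xi\le7\eta/8$, then $Y_k(\xi-i\eta/2)=-1$ by (2.2). So (4.1) forces $\operatorname{Im}\xi\le C/L$. The zeros of $T_k$ are symmetric under conjugation. We call those within $C/L$ of the real axis, taken modulo $\pi$, the *holes* of level $k$.

It follows that

$$
a_k=i\partial_u\log\tau_k,\qquad b_k=i\partial_\phi\log\tau_k
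$$

are holomorphic for $|\operatorname{Im}u|\le\eta/4$. Since $T_k$ is a trigonometric polynomial of degree at most $L$, we have $|a_k|\le CL$ there. From (3.3) we get $X_k=(1+Y_k)(a_k-L\bar a_k)-\frac i2Y_k'$, and hence

$$
a_k\simeq L\bar a_k+X_k .\tag{4.2}
$$

This also holds for $k=0$, with $X_0=0$. Moreover $b_0=0$.

Now integrate $e^{-2inu}\,T_k'/T_k$ around one period of the strip $|\operatorname{Im}u|\le\eta/2$. By (2.4), the values of $T_k'/T_k$ on the upper and lower edges are

$$
\tfrac L2(\log N_k)'-ia_k\qquad\text{and}\qquad \tfrac L2(\log N_k)'+ia_k+(\log(1+Y_k))' .
$$

The Fourier coefficients of $p_k$ are $e^{-k|n|\eta}$. The residue theorem therefore gives

$$
2\cosh(n\eta)\,\hat a_{k,n}+L(\hat p_k-\hat p_{k+2})_n=2\sum_{\text{holes}}e^{-2in\xi}+ie^{-n\eta}\big[(\log(1+Y_k))'\big]^\wedge_n .\tag{4.3}
$$

For $n=0$ this says that the number of holes is $\hat a_{k,0}=Lw_k+o(L)$, which is at least $mL/2$.

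From now on let $k\le K$. We use the number of holes to bound $\dot Y_k$. The function $\dot T_{k-1}T_{k+1}/N_k^L$ is holomorphic in the closed strip. On the edges its modulus is $|\dot\tau_{k-1}\tau_{k+1}|\le L^C$. It vanishes at the holes of level $k+1$, and each of these contributes a Green function of the strip that is bounded below for $|\operatorname{Im}u|\le\eta/4$. So the function is $O(e^{-cL})$ there. The same argument applies to $T_{k-1}\dot T_{k+1}/N_k^L$, where for $k=1$ we use the $L$-fold zero of $T_0$. Thus

$$
\dot Y_k\simeq0 .\tag{4.4}
$$

Next we show that the holes are real and simple. For $|\operatorname{Im}u|\le\eta/4$ we can write $Y_k(u+i\eta/2)=e^{-iZ_k(u)}$ with $Z_k$ holomorphic. Its derivatives are

$$
z_k:=Z_k'=a_{k-1}+a_{k+1}+L(p_k-p_{k+2}),\qquad \dot Z_k=b_{k-1}+b_{k+1}.\tag{4.5}
$$

By (4.2), $z_k=L\bar z_k+\zeta_k$, where

$$
\bar z_k=\bar a_{k-1}+\bar a_{k+1}+p_k-p_{k+2},\qquad \zeta_k\simeq X_{k-1}+X_{k+1}.
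$$

We show in Appendix B that $\bar z_k\ge c$ on the real axis. Together with (3.8) and $|z_k'|\le CL$, this gives $\operatorname{Re}z_k\ge cL$ in a thin strip of fixed width. In particular $Z_k$ is injective there.

Every hole satisfies $Z_k(\xi)\in\pi+2\pi\mathbb Z$ by (2.2). On the real axis $\operatorname{Im}Z_k$ is exponentially small, so $\operatorname{Im}\xi$ is exponentially small as well. Since $\bar\xi$ is also a hole, $Z_k(\xi)=Z_k(\bar\xi)$, and so $\xi$ is real. It is a simple zero because $z_k(\xi)\ne0$. Differentiating the condition on $Z_k(\xi)$, we find $\dot\xi=-\dot Z_k(\xi)/z_k(\xi)$.

Let $\nu_k=2\pi\sum_{\text{holes}}\delta_\xi$, so that $\hat\nu_{k,n}=2\sum e^{-2in\xi}$. Let $\Gamma$ be the Fourier multiplier $1/(2\cosh n\eta)$. Then (4.2) and (4.3) read

$$
\Gamma(\nu_k-L\bar\nu_k)\simeq X_k,\qquad \bar\nu_k=\Gamma^{-1}\bar a_k+p_k-p_{k+2}.\tag{4.6}
$$

We repeat the contour integration for $\dot T_k/T_k$, whose residue at a hole is $-\dot\xi$. Using (4.4) we obtain the equations of motion

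$$
b_k\simeq\Gamma\Big[\nu_k\,\frac{b_{k-1}+b_{k+1}}{z_k}\Big],\qquad 1\le k\le K .\tag{4.7}
$$

### 4.2 Linearisation

We expand (4.7) around its average. Put

$$
\chi_k=\frac{\sinh(k+1)h}{\sinh h},\qquad \vartheta_k=1-\chi_k^{-2},\qquad \mu_k=\tfrac12\partial_h\log\chi_k .
$$

In Appendix B we verify that

$$
\bar\nu_k=\vartheta_k\bar z_k,\qquad 2\mu_k=\vartheta_k(\mu_{k-1}+\mu_{k+1}).\tag{4.8}
$$

We also show there that $1/\bar z_k$ is holomorphic and bounded, uniformly in $k$, in a strip $|\operatorname{Im}u|\le\eta/2+c$. Consequently $\|L/z_k\|\le C$. Furthermore, the function $g_k=(\mu_{k-1}+\mu_{k+1})/\bar z_k$ satisfies $\sum_n(1+|n|)e^{|n|\eta}|\hat g_{k,n}|\le Ck$. So the operator $\Gamma g_k\Gamma^{-1}$ has norm at most $Ck$.

Consider the measure $\pi_k=(\nu_k-\vartheta_kz_k)/L$. Its Fourier coefficients are bounded. By (4.6) and (4.8),

$$
L\,\Gamma\pi_k\simeq X_k-\vartheta_k\Gamma(X_{k-1}+X_{k+1}).
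$$

Together with (3.8) this gives $|\hat\pi_{k,n}|\le C\min(1,e^{|n|\eta}L^{-1/3})$. Hence $|\hat\pi_{k,n}|\le C(1+|n|)/\log L$, and for every function $F$

$$
\|\Gamma(\pi_kF)\|\le\frac{C}{\log L}\,\|F\| .\tag{4.9}
$$

Now set $\beta_k=b_k+L\mu_k$, so that $\beta_0=0$. We insert $\nu_k=\vartheta_kz_k+L\pi_k$ into (4.7) and use (4.8). This yields

$$
\beta_k-\vartheta_k\Gamma(\beta_{k-1}+\beta_{k+1})\simeq f_k+\Gamma\Big[\pi_k\frac L{z_k}\big(\beta_{k-1}+\beta_{k+1}+g_k\zeta_k\big)\Big].\tag{4.10}
$$

The source

$$
f_k=-\Gamma g_k\Gamma^{-1}\big(X_k-\vartheta_k\Gamma(X_{k-1}+X_{k+1})\big)\tag{4.11}
$$

is linear in the charges.

We solve (4.10) in the norm $|||\beta|||=\sup_{k\ge1}e^{-\eta k/2}\|\beta_k\|$, after replacing $\beta_k$ and $f_k$ by zero for $k>K$. The truncation costs $o(1)$. Indeed, $\|\beta_K\|+\|\beta_{K+1}\|\le L^C$ by the bounds on derivatives of $\tau_k$, and $e^{-\eta K/2}L^C\to0$. Writing $(\mathcal K\beta)_k=\vartheta_k\Gamma(\beta_{k-1}+\beta_{k+1})$, we obtain from (3.8) and (4.9)

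$$
(1-\mathcal K)\beta=f+e,\qquad |||f|||\le C\sqrt L,\qquad |||e|||\le o(1)\big(|||\beta|||+\sqrt L\big).\tag{4.12}
$$

Let $P$ project on the non-constant Fourier modes. On its range $\mathcal K$ has norm at most $\cosh(\eta/2)/\cosh\eta<1$. Therefore

$$
P\beta=(1-\mathcal K)^{-1}P(f+e).\tag{4.13}
$$

The constant modes $c_k$ of $\beta_k$ obey

$$
c_{k+1}-2c_k+c_{k-1}=2(\vartheta_k^{-1}-1)c_k-2\vartheta_k^{-1}F_k,\qquad c_0=0,
$$

where $F_k$ is the constant mode of $f_k+e_k$. Since $\sum_kk(\vartheta_k^{-1}-1)<\infty$, the discrete Gronwall inequality gives

$$
|c_k|\le Ck|c_1|+C\sum_{j<k}(k-j)|F_j| .
$$

The initial value $c_1$ is fixed by the momentum. By (2.5) we have $b_1(0)=-mL/2=-L\mu_1$. So $\beta_1(0)=0$ and $|c_1|\le\|P\beta_1\|$.

Combining these bounds, we find $|||\beta|||\le C|||f+e|||$. It then follows from (4.12) that $|||\beta|||=O(\sqrt L)$ and $|||e|||=o(\sqrt L)$.

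Finally, (2.5) gives $\dot E=\sinh\eta\,\beta_1'(0)$. Thus, by (4.13), the slope of a regular branch is

$$
\dot x=y+o(1),\qquad y=\frac{\sinh\eta}{\sigma}\operatorname{Re}\big[(1-\mathcal K)^{-1}Pf\big]_1'(0).\tag{4.14}
$$

Here $y$ is a real-linear functional of $X_1,\dots,X_{K+1}$. Its coefficients do not depend on $\phi$, $A$ or the branch, and

$$
|y|\le CL^{-1/2}\sum_ke^{-\eta k/3}\|X_k\| .\tag{4.15}
$$

### 4.3 Distribution of the slopes

The first consequence of (4.14) is equicontinuity. By (3.8) and (4.15), all regular branches satisfy

$$
|x|+|\dot x|\le C,\qquad |\dot x(\phi)-\dot x(\phi')|\le C|\phi-\phi'|^{1/2}+o(1).\tag{4.16}
$$

The second consequence concerns a uniformly chosen branch at fixed $\phi$. We claim that every subsequential limit of the law of $(x,\dot x)$ is a centred Gaussian, that $x$ is standard, and that

$$
\operatorname{Var}(\dot x\mid x)\ge c .\tag{4.17}
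$$

Since $A$ is arbitrary, $\dot x-y\to0$ in probability. By (3.4) and (4.15), $y$ can be approximated in mean square, uniformly in $L$, by a finite linear combination of values $X_k(u)/\sqrt L$ with bounded coefficients. To do so, we keep finitely many $k$ and replace each $X_k$ by a trigonometric interpolation. By Section 3.2 such combinations are asymptotically Gaussian, jointly with $x$. Limits of centred Gaussians are centred Gaussians, and $x$ has variance one by (3.6).

To prove (4.17), recall that $\dot E$ is a diagonal element of $J$, while $Q$ is diagonal. So by (3.6), for every real $\alpha$,

$$
\big\langle(\dot x-\alpha x)\,Q/\sqrt L\big\rangle=\Delta m(1-m^2)\sqrt L/\sigma+o(1)\ge c .
$$

By (3.6) the product on the left is bounded in $L^{4/3}$, and so it is uniformly integrable. We pass to a joint limit and apply the Cauchy–Schwarz inequality. This bounds the limiting variance of $\dot x-\alpha x$ from below independently of $\alpha$, which is (4.17).

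## 5 From slopes to level correlations

In this section we derive (2.9)–(2.11) from (4.16) and (4.17). The argument is a version of Rice's formula for the zeros of a random function [23]. The equicontinuity of the slopes allows us to evaluate the same average at two different resolutions.

Fix $A$. Let $\mathbb P_L$ be the measure on $C^1(I)$ that gives mass $1/D$ to the path $s_i(\cdot)$ of each regular branch. By (4.16) and the Arzelà–Ascoli theorem, all these paths lie in one compact set $\mathcal C\subset C^1(I)$. We pass to a subsequence along which $\mathbb P_L$ converges to a measure $\mathbb P$. Its mass is at least $1-C/A^2$.

By Section 4.3, at each $\phi$ the law of $(s,\dot s)$ under $\mathbb P$ has a density $\varrho_\phi(s,v)$ with

$$
\varrho_\phi\le\gamma_\phi,\qquad \int\gamma_\phi(s,v)\,dv=1\quad\text{for } 0<s<1 .\tag{5.1}
$$

Here $\gamma_\phi$ is the image of a Gaussian obeying (4.17) under $(x,\dot x)\mapsto(\mathcal N(x),\mathcal N'(x)\dot x)$.

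Let $\delta>0$. Choose a continuous function $0\le\psi\le1$ that vanishes on $[-\delta,\delta]$ and equals one outside $[-2\delta,2\delta]$. For a difference $F$ of two paths in $\mathcal C$ define

$$
W_N(F)=N\int_If(NF)\,\psi(\dot F)\,d\phi,\qquad W(F)=\Big(\int f\Big)\sum_{\phi:\,F(\phi)=0}\frac{\psi(\dot F(\phi))}{|\dot F(\phi)|}.
$$

By compactness, $I$ splits into a bounded number of intervals on each of which either $|\dot F|<\delta$ throughout or $|\dot F|\ge\delta/2$ throughout. A change of variables then shows that $W_N(F)$ is bounded uniformly in $N$ and $F$. It also shows that

$$
W_{N_n}(F_n)\to W(F)\qquad\text{if } N_n\to\infty\text{ and }F_n\to F\text{ in }C^1(I),\tag{5.2}
$$

provided that $F$ does not vanish at an end point of $I$. By (5.1) this proviso holds for $\mathbb P\otimes\mathbb P$-almost all pairs.

Let $R_L^{A,\psi}(f)$ denote (2.8) restricted to regular branches and weighted by $\psi(\dot s_i-\dot s_j)$. The terms $i=j$ carry zero weight, so (5.2) gives

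$$
|I|\,R_L^{A,\psi}(f)=\iint W_D(s-\tilde s)\,d\mathbb P_L(s)\,d\mathbb P_L(\tilde s)\ \longrightarrow\ \iint W(s-\tilde s)\,d\mathbb P(s)\,d\mathbb P(\tilde s).\tag{5.3}
$$

We evaluate the right-hand side by using (5.2) once more, now with the fixed measure $\mathbb P$ and $N\to\infty$. It equals

$$
\lim_{N\to\infty}\int_Id\phi\int Nf\big(N(s-\tilde s)\big)\,\psi(v-\tilde v)\,\varrho_\phi(s,v)\,\varrho_\phi(\tilde s,\tilde v)\,ds\,d\tilde s\,dv\,d\tilde v .
$$

Translations are continuous in $L^1$, and $\int\varrho_\phi\,dv\le1$. Hence this limit is

$$
\Big(\int f\Big)\int_Id\phi\int\psi(v-\tilde v)\,\varrho_\phi(s,v)\,\varrho_\phi(s,\tilde v)\,ds\,dv\,d\tilde v .\tag{5.4}
$$

By (5.1) the inner integral in (5.4) is at most one. Replacing both densities by $\gamma_\phi$ changes it by at most $C/A^2$. By (4.17), then replacing $\psi$ by one changes it by at most

$$
\int_0^1\min\Big(1,\frac{C\delta}{\mathcal N'(\mathcal N^{-1}(s))}\Big)ds .
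$$

This tends to zero with $\delta$. After both replacements the inner integral equals one. All of these bounds are independent of the subsequence, so

$$
\big(1-\varepsilon(A,\delta)\big)\int f\ \le\ \liminf_{L\to\infty}R_L^{A,\psi}(f)\ \le\ \limsup_{L\to\infty}R_L^{A,\psi}(f)\ \le\ \int f,\tag{5.5}
$$

where $\varepsilon(A,\delta)\to0$ as $A\to\infty$ and $\delta\to0$.

Since $R_L(f)\ge R_L^{A,\psi}(f)$, this proves (2.9). A sharp cut-off in $|\dot s_i-\dot s_j|$ lies between two functions $\psi$. Letting $A\to\infty$ and $\delta\to0$ sufficiently slowly with $L$ therefore gives (2.10). A diagonal argument over a countable dense family of test functions makes this choice independent of $f$.

Finally, let $n$ be the number of points in the random arc of Section 2.2. Its mean is exactly $\ell$. The mean of $n(n-1)$ is at least $R_L(f_\ell)$, where $f_\ell(t)=\max(\ell-|t|,0)$. Since $\int f_\ell=\ell^2$, we conclude from (2.9) that

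$$
\Sigma_L^2(\ell)\ge\ell-\ell^2+R_L(f_\ell)\ge\ell-o(1).
$$

This is (2.11).

## 6 Summary and outlook

In this article we proved that the flux-averaged pair correlation of the XXZ ring is at least Poissonian. The result holds for every $|\Delta|>1$, every filling strictly between zero and one other than one half, and every momentum. In particular, neither the two-point function nor the number variance converges to its Wigner–Dyson form. Along the way we found that the persistent currents of the eigenstates are asymptotically Gaussian and are linear functions of the quasilocal charges.

This falls short of the full Berry–Tabor conjecture. By (2.10), any excess over the Poisson pair correlation must come from nearly tangent pairs or from a vanishing fraction of exceptional levels. We have no bound on either contribution. Our argument also does not determine the distribution of nearest-neighbour spacings, and it needs an average over an interval of flux.

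The condition $\Delta>1$ makes the rapidity variable compact and gives the contraction behind (4.13). Non-zero magnetisation makes (3.1) uniform in $k$ and is essential in (4.17). It would be interesting to reach the isotropic point, and to treat zero magnetisation by varying $\Delta$ instead of the flux.

## A Estimates for the matrix $\mathbb T$

### A.1 A resolvent bound

Let $\mathbb T$ be a $d\times d$ matrix, $d\ge2$, such that all entries of all its powers have modulus at most one. Suppose that all eigenvalues have modulus at most $\theta<1$, except possibly one simple eigenvalue $\lambda$. If there is no exception, put $\lambda=0$. We show that

$$
\|(z-\mathbb T)^{-1}\|_{\rm op}\le\frac{d^C}{|z-\lambda|}\qquad\text{for } 1-d^{-C}\le|z|\le2,\tag{A.1}
$$

where $C$ depends only on $\theta$. Related bounds for contractions are given in [24].

Choose $\theta'\in(\theta,1)$ at distance at least $(1-\theta)/4$ from $\theta$, $1$ and $|\lambda|$. On the circle $|z|=\theta'$, Cramer's rule bounds the resolvent by $(Cd)^d$. The function $(\mathbb T-\lambda)(z-\mathbb T)^{-1}$ has no poles outside this circle. Hence

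$$
\|(\mathbb T-\lambda)\mathbb T^j\|_{\rm op}\le\min\big(2d,\,(Cd)^{d+1}\theta'^{\,j}\big).
$$

We use the first bound for $j\le Cd^2$ and the second for larger $j$ in the identity

$$
(z-\lambda)(z-\mathbb T)^{-1}=1+\sum_{j\ge0}z^{-j-1}(\mathbb T-\lambda)\mathbb T^j .
$$

This gives (A.1).

### A.2 Traces with a translation

We bound $\omega(\mathcal S^ne^{it\hat M}U)$ for $0<|n|\le L/2$, in the setting of Section 3.2. Let $n_0=C_0\log(2k)$ with a large constant $C_0$.

Suppose first that $|n|\le n_0$. The operators $\mathcal S^{\pm1}$ are themselves traces of unitary monodromies with a two-dimensional auxiliary space. So the expectation is again of the form $\operatorname{tr}\mathbb T^L$, with $\mathbb T$ of size at most $(2k)^C$.

On a chain of length $j$ at most $2^{|n|}$ configurations are invariant under $\mathcal S^n$, and each has probability at most $(1-\rho)^j$. Together with (3.1), this gives $\operatorname{tr}\mathbb T^j=O(\theta^j)$ for real parameters and $\epsilon=0$. There is thus no exceptional eigenvalue. By (A.1) the spectral radius stays below $1-\delta$ under the perturbations considered in Section 3.2.

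For any $n\neq0$, let $B$ be a union of $\lfloor L/2|n|\rfloor$ arcs of length $|n|$, separated by gaps of length at least $|n|$. At least $L/4$ sites are moved out of $B$ by $\mathcal S^n$.

As a Hilbert–Schmidt vector, $\hat\omega^{1/2}\mathcal S^n$ is a tensor product of $L$ unit vectors. Each of them links a site to its translate and has Schmidt coefficients $\sqrt\rho$ and $\sqrt{1-\rho}$. At least $L/4$ of these links join $B$ to its complement. So for operators $V$ on $B$ and $\tilde V$ on the complement,

$$
|\omega(\mathcal S^n\,V\otimes\tilde V)|\le(1-\rho)^{L/8}\,\|V\|_{\rm op}\|\tilde V\|_{\rm op}.\tag{A.2}
$$

If $|n|>n_0$, we expand $e^{it\hat M}U$ in the auxiliary indices at the end points of the arcs, of which there are at most $L/|n|$. This gives at most $(k+1)^{2rL/|n|}$ product operators. By unitarity each has norm at most $e^{\delta L}$. For large $C_0$ and small $\delta$, the sum is exponentially small by (A.2).

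The bound (A.2) also applies, for all $n\ne0$, when $U$ is replaced by a product of boundedly many local operators. This justifies the computation of (3.6) without the momentum constraint.

## B The background functions

Elementary identities give

$$
1+w_k=\frac{\sinh(k+2)h}{\cosh h\,\sinh(k+1)h},\qquad 1-w_k=\frac{\sinh kh}{\cosh h\,\sinh(k+1)h}.
$$

Since $\Gamma^{-1}p_{k+1}=p_k+p_{k+2}$, we find

$$
\bar\nu_k=(1+w_k)p_k-(1-w_k)p_{k+2},\qquad \bar z_k=\frac{\sinh(k+1)h}{\cosh h}\Big(\frac{p_k}{\sinh kh}-\frac{p_{k+2}}{\sinh(k+2)h}\Big).\tag{B.1}
$$

These are the familiar infinite-temperature densities of holes and of states [25]. Their ratio is $\chi_{k-1}\chi_{k+1}/\chi_k^2$, which equals $\vartheta_k$ because $\chi_{k-1}\chi_{k+1}=\chi_k^2-1$. Differentiating this last identity in $h$ gives the second relation in (4.8).

It remains to locate the zeros of $\bar z_k$. It is a positive multiple of $p_k-r\,p_{k+2}$, where

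$$
r=\frac{\sinh kh}{\sinh(k+2)h}<\frac k{k+2}.
$$

Over the common denominator, the numerator is a real affine function of $\cos2u$. We show that it is positive at $\cos2u=\pm\Delta$. Put $t_j=\tanh(j\eta/2)$.

At $\cos2u=\Delta$ the claim is immediate for $k=1$. For $k\ge2$ we have $p_k=\frac12(t_{k-1}^{-1}+t_{k+1}^{-1})$, which decreases in $k$.

At $\cos2u=-\Delta$ we have $p_k=\frac12(t_{k-1}+t_{k+1})$. Since $t_j/j$ decreases,

$$
p_k\ge\frac k{k+1}\,t_{k+1},\qquad p_{k+2}\le\frac{k+2}{k+1}\,t_{k+1},
$$

and therefore $p_k>r\,p_{k+2}$.

For $|\operatorname{Im}u|\le\eta/2$ we have $|\cos2u|\le\Delta$. So $\bar z_k$ is positive on the real axis, and $1/\bar z_k$ is holomorphic in a neighbourhood of this closed strip. As $k\to\infty$, $\bar z_k\to2m>0$ uniformly on every horizontal strip. The bounds used in Sections 4.1 and 4.2 are thus uniform in $k$.
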